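\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\def\eps{\varepsilon}
\def\opt{\mathsf{opt}}
\def\tO{\widetilde{O}}
\def\RR{\mathcal{R}}
\def\OO{\mathcal{O}}

\title{Dynamic geometric set cover and hitting set\\ with small approximation factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well geometric set cover and hitting set can be approximated in polylogarithmic update time when both points and ranges are inserted and deleted.
For quadrants and unit squares, Agarwal, Chang, Suri, Xiao, and Xue obtained an unspecified constant factor with $O(n^{1/2+\alpha})$ amortized update time, and Chan, He, Suri, and Xue reduced the time to $2^{O(\sqrt{\log n})}$.
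We give deterministic data structures with polylogarithmic worst-case update time that achieve factor $3/2+\eps$ for quadrant set cover and hitting set, and factor $3+\eps$ for unit-square set cover and hitting set.
For quadrant hitting set, $3/2$ is the exact threshold under the OMv conjecture: every smaller factor requires update time $n^{1/2-o(1)}$.
The same lower bound holds below $3/2$ for unit squares and below $4/3$ for quadrant set cover.
\end{abstract}

\section{Introduction}
An instance of \emph{geometric set cover} consists of a point set $S$ and a family $\RR$ of ranges, and asks for as few ranges as possible that together contain $S$.
\emph{Geometric hitting set} asks for as few points of $S$ as possible that meet every range.
In the fully dynamic versions, an update inserts or deletes a point or a range, and a good solution must be available after each update.

A data structure for these problems is judged by its update time and its approximation factor.
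For axis-parallel quadrants and unit squares, earlier work has concentrated on the time and left the factor as an unspecified constant.
This paper asks how small the factor can be if updates take polylogarithmic time.
We answer the question for quadrant hitting set, and confine the answer to a short interval for the other three problems.

\subsection{Related work}
Unit-square set cover has a polynomial-time approximation scheme~\cite{EL}, but its running time is too large for dynamic use.
Agarwal et al.~\cite{ACSXX} gave the first fully dynamic structures.
They obtained factor $1+\eps$ for intervals, and factor $O(1)$ with $O(n^{1/2+\alpha})$ amortized update time for quadrants and unit squares, for any constant $\alpha>0$.
Chan et al.~\cite{CHSX} improved the latter time to $2^{O(\sqrt{\log n})}$, which is the best published bound we know for a constant factor.
Both papers reduce unit squares to quadrants, and this step alone loses a factor of $4$.
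Arbitrary squares and halfplanes admit constant factors with polynomial update time~\cite{CH,CHSX}.
Khan et al.~\cite{KLRSW} obtained polylogarithmic update time for boxes, with a polylogarithmic factor.

On the negative side, Dallant and Iacono~\cite{DI} showed that a constant factor for squares of \emph{arbitrary} sizes needs update time $n^{1/3-o(1)}$, assuming the OMv conjecture~\cite{HKNS}.
Chan, He, and Yu~\cite{CHY} studied the static complexity of covers of size three.
We know of no earlier polynomial lower bound for dynamic approximation with quadrants.

\subsection{Our results}
As in~\cite{ACSXX,CHSX}, a solution is a multiset that is stored implicitly.
Our structures detect when no solution exists, and otherwise support the following queries.
\begin{itemize}\itemsep=0pt
\item \textbf{Size query}, in $O(1)$ time.
\item \textbf{Membership query}, which returns the multiplicity of a given element, in $O(\log n)$ time.
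\item \textbf{Reporting query}, in time linear in the size of the solution.
\end{itemize}
Table~\ref{tab} lists the results.
They improve both the factor and the update time of~\cite{ACSXX,CHSX}, and they need no amortization.
The first row is tight.
In the other two rows we do not determine the best factor.
The lower bounds do show that the $(1+\eps)$-approximations known for intervals cannot be extended to any of these problems.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Problem} & \textbf{Range} & \textbf{Factor} & \textbf{Update time} & \textbf{$n^{1/2-o(1)}$ is needed for}\\
\hline
Hitting set & Quadrant & $3/2+\eps$ & $\tO(1/\eps)$ & any factor $<3/2$\\ \hline
Set cover & Quadrant & $3/2+\eps$ & $\tO(1/\eps)$ & any factor $<4/3$\\ \hline
Both & Unit square & $3+\eps$ & $2^{O(1/\eps^3)}\cdot\tO(1)$ & any factor $<3/2$\\ \hline
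\end{tabular}
\caption{The results of Theorems~\ref{thm-quad}, \ref{thm-square}, and~\ref{thm-lb}. The upper bounds are deterministic and worst-case. The lower bounds assume the OMv conjecture and hold for amortized time.}
\label{tab}
\end{table}

\paragraph{Organization.}
Section~\ref{sec-pre} fixes notation and Section~\ref{sec-over} outlines the method.
Section~\ref{sec-plans} develops output-sensitive algorithms, Section~\ref{sec-dyn} builds the data structures from them, and Section~\ref{sec-lb} proves the lower bounds.
The technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec-pre}
Throughout, $n$ is the size of the current instance and $0<\eps\le1$.
The notation $\tO$ hides a power of $\log n$ whose exponent does not depend on $\eps$.
We work on the real RAM, with the floor function for locating grid cells.
Ranges are closed, and a quadrant has \emph{type} SE, SW, NE, or NW.
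In the upper bounds we assume that no two objects share a coordinate and that no object has a coordinate on a grid line.
This is enforced by enlarging all ranges infinitesimally and then perturbing symbolically.

\paragraph{Range searching.}
A planar point set can be preprocessed in $\tO(n)$ time so that updates, and queries for the extreme points of a rectangle in the four axis directions, take $\tO(1)$ worst-case time~\cite{WL}.
We keep such structures for the points of each layer (defined next) and for the vertices of the ranges of each type.
We also keep all coordinates in balanced search trees.

\paragraph{Layered instances.}
We view each problem as a covering problem whose points are divided into \emph{layers} $S_1,\dots,S_h$.
In a \emph{quadrant instance}, a range has a vertex and, for each $j$, a \emph{$j$-quadrant} with that vertex.
It covers a point of $S_j$ if its $j$-quadrant contains the point.
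Quadrant set cover has $h=1$.
Quadrant hitting set has $h=4$: an input quadrant of the $j$-th type is represented by its vertex in $S_j$, and an input point $p$ becomes the range with vertex $p$ whose $j$-quadrant is opposite to the $j$-th type.

For unit squares, the layers will be horizontal strips.
Exchanging squares with their centers turns unit-square hitting set into unit-square set cover~\cite{ACSXX}, so we treat only the latter.

\paragraph{Box sets.}
A \emph{box set} consists, for each $j$, of the points of $S_j$ in some rectangle, which may be empty or unbounded.
In $\tO(h)$ time we can find a single range that covers a box set, or learn that there is none (compare~\cite{CHY}).
Indeed, once the bounding box in each layer is known, the positions of the suitable ranges of a given type form a rectangle.
In a quadrant instance we may also require the vertex to lie in a given $x$-interval.

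\section{An overview of the method}\label{sec-over}
We follow~\cite{ACSXX,CHSX} in solving an instance directly if its optimum is small, and in splitting it at a small additive cost otherwise.
The two new ingredients are the following.

The first is a class of covers, described by \emph{plans}, over which we can optimize exactly by nested binary searches.
We show that any cover can be put into this form by duplicating some of its ranges.
The total grows by a factor of at most $3/2$ for quadrants, and about $3$ for unit squares.

The second is a way to store the subproblems of the recursion.
One update can change many of the subproblems in use, so we also store subproblems that are not in use.
Each is assigned to a tree node on whose subtree alone it depends, and each node receives only $\tO(1)$ of them.
The argument is related to the maintenance of maxima by Overmars and van Leeuwen~\cite{OvL}.

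\section{First ingredient: Plans}\label{sec-plans}

\subsection{Sweeps and plans}
A \emph{sweep} is a list of at most three disjoint groups of layers, each with one of the four axis directions.
It orders the points of these layers group by group, and within a group along its direction.
A \emph{prefix} of a point set $A$ is an initial segment, possibly empty, of the points of $A$ that the sweep orders.
If $A$ is a box set, then so are a prefix and its complement in $A$.

\begin{definition}
The \textbf{plan} of depth $0$ has cost $1$. It \textbf{solves} $A$ if $A$ is empty or is covered by one range.
A plan of depth at most $d+1$ is that plan or a nonempty sequence $(s_1,\pi_1),\dots,(s_t,\pi_t)$ of sweeps $s_i$ and plans $\pi_i$ of depth at most $d$.
The cost of the sequence is the sum of the costs of the $\pi_i$.
It solves $A$ if $A$ can be emptied by removing, for $i=1,\dots,t$ in turn, an $s_i$-prefix of the remaining points that is solved by $\pi_i$.
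\end{definition}

Fix a \emph{main sweep} that orders all layers.
Split $A$ into parts that are consecutive in the main sweep, and solve each part by a plan of depth at most $3$ and cost at most $m$.
Let $\gamma_m(A)$ be the least total cost achievable in this way.
It is $0$ if $A$ is empty and $\infty$ if $A$ has no cover.
Unless stated otherwise, the main sweep has a single group and runs from left to right.

\begin{lemma}\label{lem-plan}
Given a box set $A$ and an integer $K\ge0$, in $2^{O(hm)}\cdot\tO(K+1)$ time we can either report correctly that $\gamma_m(A)>K$, or return a cover of $A$ of size at most $\gamma_m(A)$.
In a quadrant instance this also holds if only the ranges with vertex in a given $x$-interval are allowed.
\end{lemma}

To bound $\gamma_m$ we use the envelopes of a cover, as do exact algorithms for such problems~\cite{EL}.
Let $\OO$ be a finite set of quadrants, or of unit squares that meet a fixed horizontal strip of height $1$.
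A range is \emph{lower} if it is an SE or SW quadrant, or a square that crosses the bottom line of the strip.
Otherwise it is \emph{upper}.
Among the lower ranges whose $x$-projection contains $t$, the one with the highest top edge is \emph{active} at $t$.
Among such upper ranges, the one with the lowest bottom edge is active.
Any point (of the strip) covered by $\OO$ is covered by a range that is active at its abscissa.

\emph{Each range is active on an interval.}
Otherwise another range would interrupt it, and that range would have a bounded and strictly shorter $x$-projection.
This is impossible both for quadrants and for unit squares.

\subsection{Quadrants}
\begin{lemma}\label{lem-cover}
In quadrant set cover, if $\OO$ covers $A$, then $\gamma_3(A)\le\frac32|\OO|$.
\end{lemma}

For hitting set, the main sweep takes the SW quadrants from right to left, then the NW and SE quadrants together from left to right, and then the NE quadrants from left to right.
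We also use its mirror image under $x\mapsto-x$.

\begin{lemma}\label{lem-hit}
In quadrant hitting set, if $\OO$ hits all quadrants of $A$, then $\gamma_3(A)\le\frac32|\OO|$ for at least one of these two main sweeps.
\end{lemma}

Running Lemma~\ref{lem-plan} with budget $\lfloor3K/2\rfloor$, and for hitting set keeping the better of the two runs, gives the following.

\begin{corollary}\label{cor-small}
Consider a box set $A$ in a quadrant instance, and let $k$ be its optimum using the ranges with vertex in a given $x$-interval.
In $\tO(K+1)$ time we can either report correctly that $k>K$, or return a cover of $A$ by at most $\frac32k$ of these ranges.
\end{corollary}

\subsection{Unit squares}
Cut the plane into \emph{strips} of height $1$.
A \emph{band} is a union of $w$ consecutive strips, which serve as its layers.
Fix a band and a set $\OO$ of unit squares.
A \emph{half} is a pair consisting of a square of $\OO$ and a strip of the band that it meets, so a square has at most two halves.
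A half is active where its square is active in its strip.

For a vertical slab $\sigma$, let $a(\sigma)$ be the number of halves that are active somewhere in $\sigma$.
Among the squares of these halves, let $\ell(\sigma)$ and $r(\sigma)$ count those whose left side, respectively right side, lies in $\sigma$.
Given $t+1$ disjoint slabs, the \emph{excess} of a half is the number of slabs in which it is active, not counting the first.
Choose an abscissa between each two consecutive slabs.
At most $2w$ halves are active at each of them, and each half is active on an interval.
Hence
\begin{equation}\label{eq-excess}
\text{the total excess of all halves is at most } 2wt.
\end{equation}

\begin{lemma}\label{lem-square}
Let $A$ be the set of points of the band that lie in $\sigma$, and let $m=2w(w+1)+2$.
If $\OO$ covers $A$, then
$\gamma_m(A)\le(1+1/w)\bigl(a(\sigma)+\min\{\ell(\sigma),r(\sigma)\}\bigr)$.
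\end{lemma}

\section{Second ingredient: Stored subproblems}\label{sec-dyn}

\subsection{Quadrant set cover and hitting set}
Consider a quadrant instance, so that $h\le4$.

\paragraph{The construction.}
We store all points and vertices, sorted by abscissa, in the leaves of an AVL tree.
For a node $v$, let $X_v$ be the $x$-interval spanned by its subtree, and let $\RR_v$ be the set of ranges in its subtree.
For each layer $j$ and each type, take the range of $\RR_v$ whose $j$-quadrant has this type and reaches farthest vertically.
That is, take the highest vertex for SE and SW, and the lowest for NE and NW.
These at most $4h$ ranges form the set $E_v$.
Let $Z_v$ be the set of ordinates of the vertices in $E_v$ and in the sets $E_c$ of the children $c$ of $v$.

A \emph{state} is a tuple $e=(v,I_1,\dots,I_h)$ in which each $I_j$ is an open $y$-interval, possibly empty or unbounded.
It stands for the problem of covering the box set $A(e)=\bigcup_j S_j\cap(X_v\times I_j)$ with ranges of $\RR_v$.
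We write $\opt(e)$ for its optimum.

The ordinates of the horizontal lines that miss all $j$-quadrants of $\RR_v$ form an open interval $(\beta,\beta')$, possibly empty, whose finite ends lie in $Z_v$.
To \emph{trim} $I_j=(y,y')$ at $v$, replace $y$ by $\beta'$ if $\beta\le y<\beta'$, and replace $y'$ by $\beta$ if $\beta<y'\le\beta'$.
Points removed by trimming are called \emph{lost}, and no range of $\RR_v$ covers them.
All states below are trimmed.
They therefore have the following property.
\begin{itemize}
\item[(T)] If $I_j\neq\emptyset$, then a horizontal line just inside either end of $I_j$ meets a $j$-quadrant of $\RR_v$.
\end{itemize}
The \emph{root state} is obtained by trimming $I_1=\dots=I_h=\mathbb R$ at the root.
If this loses a point, the instance has no solution.

Let $c$ be a child of $v$ with sibling $c'$.
Inside the slab $X_c\times\mathbb R$, a $j$-quadrant of $\RR_{c'}$ is either empty or a horizontal half-slab.
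So the $j$-quadrants of $\RR_{c'}$ cover the same part of the slab as those of $E_{c'}$, and they leave an open interval of ordinates uncovered.
The \emph{child state} $e_c$ is obtained by intersecting each $I_j$ with this interval and trimming at $c$.

Every point of $A(e)$ in the slab of $c$ is now of one of three kinds.
It is covered by $E_{c'}$; or it is lost, and no range of $\RR_v$ covers it; or it lies in $A(e_c)$, and no range of $\RR_{c'}$ covers it.
Thus $e$ is feasible if and only if no point is lost and both child states are feasible, and
\begin{equation}\label{eq-super}
\opt(e_c)+\opt(e_{c'})\le\opt(e).
\end{equation}
Lost points are detected by $O(1)$ range queries.

\paragraph{Maintaining a solution.}
The \emph{record} of a state $e$ at $v$ is defined as follows.
If $v$ is a leaf, then $A(e)$ is empty after trimming, and the record holds the empty cover.
If $v$ has height $i\ge1$, apply Corollary~\ref{cor-small} with
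\[
K_v=\min\{|\RR_v|,\lceil16hi^2/\eps\rceil\}.
\]
If a cover is returned, the record is \emph{explicit} and holds that cover in a search tree.
Otherwise the record is \emph{split}.
It points to the records of $e_c$ and $e_{c'}$, and its solution is the multiset union of their solutions with $E_c$ and $E_{c'}$.
Every record also stores whether its state is feasible and the size of its solution.
We maintain the solution of the root state.

\paragraph{Correctness.}
Suppose that the instance is feasible, and follow the pointers from the root record.
All states reached are feasible.
By~\eqref{eq-super}, the explicit covers reached have total size at most $\frac32\opt$.

A split state of height $i$ has $K_v<\opt(e)\le|\RR_v|$, and hence $\opt(e)>16hi^2/\eps$.
Nodes of equal height have disjoint subtrees, so by~\eqref{eq-super} we reach at most $\eps\cdot\opt/(16hi^2)$ such states.
Each adds at most $8h$ ranges.
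Since $\sum_i i^{-2}<2$, the solution has size at most $(\frac32+\eps)\opt$.

The same count shows that $O(\opt+1)$ records are reached, so reporting takes linear time.
A membership query follows the path toward the leaf of the queried range.
It inspects $O(1)$ ranges at each split record and searches one explicit record.

\paragraph{Updates.}
It remains to decide which records to store.
Let $u$ be $v$ or an ancestor of $v$.
A trimmed state $(v,I_1,\dots,I_h)$ is \emph{admissible for $u$} if
\begin{itemize}\itemsep=0pt
\item[(a)] for each $j$, no $j$-quadrant of $\RR_u\setminus\RR_v$ meets $X_v\times I_j$, and
\item[(b)] each finite end of a nonempty $I_j$ lies in $Z_z$ for some node $z$ on the path from $u$ to $v$.
\end{itemize}
The root state is admissible for the root.
By construction, if a state is admissible for $u$, then so are its child states.
The lowest node for which a state is admissible is its \emph{owner}.
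Every node stores the records of the states it owns in a dictionary.

\begin{lemma}\label{lem-owner}
Each node owns $\tO(1)$ states, and they can be listed in $\tO(1)$ time.
\end{lemma}

The states owned by $u$ and their records depend only on the subtree of $u$.
Their pointers lead only to records owned by $u$ or its descendants.
An update, including rotations, changes the subtrees of $O(\log n)$ nodes, and the records of all other owners stay valid.
We first update the range searching structures and the fields $X_v,E_v,Z_v$.
Then we visit the changed nodes bottom-up and recompute the records each one owns, starting with the states at the lowest nodes.
The record of a child state is found by trying its $O(\log n)$ possible owners.

\paragraph{Time analysis.}
An update recomputes $\tO(1)$ records, each in $\tO(1/\eps)$ time.
Since $K_v\le|\RR_v|$, the records owned by $u$ also take only $\tO(1+|\RR_u|)$ time to compute.
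This sums to $\tO(n)$ over the tree.

\begin{theorem}\label{thm-quad}
Fully dynamic quadrant set cover and quadrant hitting set have deterministic $(3/2+\eps)$-approximate data structures with $\tO(1/\eps)$ worst-case update time and $\tO(n)$ construction time.
\end{theorem}

\subsection{Unit-square set cover and hitting set}
Let $w=\lceil21/\eps\rceil$ and $\delta=1/w$, and let $m$ be as in Lemma~\ref{lem-square}.
Inside a cell of the unit grid, a unit square acts as a quadrant~\cite{ACSXX}.
For each cell that contains a point or meets a square, we keep the structure of Theorem~\ref{thm-quad} with factor $\frac32(1+\delta)$.

\paragraph{The construction for one band.}
A \emph{column} consists of the $w$ cells of the band that lie above one another.
The columns that contain a point or meet a square are the leaves of an AVL tree.
A node $v$ represents the set $A_v$ of points of the band in the slab spanned by its columns.

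The solution of a leaf is the union of the solutions of its cells.
At a node of height $i\ge1$, we apply Lemma~\ref{lem-plan} to $A_v$ with $K=\min\{|A_v|,\,8w+16w^2i^2\}$.
If a cover is returned, the node is \emph{explicit} and stores it.
Otherwise the node is \emph{split}, and its solution is the union of those of its children.
Feasibility and sizes are passed up the tree.
An update concerns at most two columns, so only $O(\log n)$ nodes have to be recomputed.

\paragraph{Correctness.}
Let $\OO$ be an optimal cover of the points of the band, and put $k=|\OO|$.
Descend from the root through split nodes, and call the explicit nodes and leaves at which the descent stops \emph{terminal}.

We first bound the number $t$ of split nodes visited.
Let $v$ be one of height $i$, with slab $\sigma$.
Since $A_v$ has a cover, $\gamma_m(A_v)\le|A_v|$.
Hence Lemma~\ref{lem-square} gives
\[
8w+16w^2i^2<\gamma_m(A_v)\le4a(\sigma).
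\]
If there are $t_i$ such nodes of height $i$, then~\eqref{eq-excess} yields $t_i(2w+4w^2i^2)\le2k+2wt_i$.
Thus $t_i\le k/(2w^2i^2)$ and $t\le k/w^2$.

Now consider the $t+1$ terminal slabs.
By Lemma~\ref{lem-square}, an explicit node with slab $\sigma$ contributes at most
\[
(1+\delta)\bigl(a(\sigma)+\tfrac12\ell(\sigma)+\tfrac12r(\sigma)\bigr)
\]
squares.
A leaf contributes at most $(1+\delta)\frac32a(\sigma)$, because the points of each cell are covered by the squares active in it.
Leaving aside the factor $1+\delta$, charge these terms to the squares of $\OO$ that they count.

If both vertical sides of a square lie in one terminal slab, that slab is not a leaf, and the square is charged at most $2+1=3$.
Otherwise each terminal slab contains at most one of its vertical sides, and so charges it at most $\frac32$ per half active there.
In both cases the charge is at most $3$ plus $\frac32$ times the excess of its halves.
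By~\eqref{eq-excess}, the solution of the band has size at most
\[
(1+\delta)(3k+3wt)\le3(1+\delta)^2k.
\]

\paragraph{Putting everything together.}
We finish with the shifting technique of Hochbaum and Maass~\cite{HM}.
There are $w$ ways to group the strips into bands, and we maintain the nonempty bands of all of them.
A square meets two bands in exactly one grouping.
So in some grouping the optima of the bands sum to at most $(1+\delta)\opt$.
We use the grouping whose total solution is smallest.
Its size is at most $3(1+\delta)^3\opt\le(3+\eps)\opt$.

An update affects at most four cells and $2w$ bands.
A membership query searches at most four paths and four cells.
For reporting, we keep lists of the bands that contain points and of the cells of each column that contain points.
The bound on $t$ then makes the traversal linear in the output size.
Since $hm=O(1/\eps^3)$ and $K\le|A_v|$, Lemma~\ref{lem-plan} gives the following bounds.

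\begin{theorem}\label{thm-square}
Fully dynamic unit-square set cover and unit-square hitting set have deterministic $(3+\eps)$-approximate data structures with $2^{O(1/\eps^3)}\cdot\tO(1)$ worst-case update time and $2^{O(1/\eps^3)}\cdot\tO(n)$ construction time.
\end{theorem}

\section{Lower bounds}\label{sec-lb}
In the OMv problem, a Boolean $N\times N$ matrix $M$ is given, and $N$ Boolean vectors $u$ arrive one at a time.
The Boolean product $Mu$ must be output before the next vector arrives.
The \emph{OMv conjecture}~\cite{HKNS} states that, for every constant $\eta>0$, no algorithm does this in total time $O(N^{3-\eta})$ with error probability at most $1/3$.

As in~\cite{HKNS,DI}, we encode $M$ once, encode each $u$ with $O(N)$ updates, and select each row $j$ with $O(1)$ updates.
Zero rows and zero vectors are answered directly, so we may ignore them.
Put
\[
L=N^2+1,\qquad \Lambda=2L+2,\qquad z(j,i)=jN-i+1.
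\]
Then $z(j,\cdot)$ is decreasing and takes the values $(j-1)N+1,\dots,jN$.

Each gadget below lies in $[0,2L]^2$ and uses only SE and NW quadrants.
We take a constant number $T$ of copies, with copy $g$ translated by $(g\Lambda,g\Lambda)$ for $g=1,\dots,T$.
No quadrant of one copy contains a point of another.

\subsection{Hitting set}
The gadget has the points $(0,2L)$ and $(N+1,L)$.
For each entry $M_{j'i}=1$ it also has the points
\[
p_{j'i}=(i,\ z(j',i))\qquad\text{and}\qquad q_{j'i}=(L+z(j',i),\ L+i).
\]
For the current vector $u$ and row $j$, its quadrants are
\begin{align*}
F_t&=\{x\le L+t,\ y\ge t+1\}\quad(1\le t\le N^2), & W&=\{x\ge1,\ y\le jN\},\\
G_t&=\{x\ge t+1,\ y\le L+t-1+u_t\}\quad(1\le t\le N), & W'&=\{x\ge L+(j-1)N+1,\ y\le2L\}.
\end{align*}

\begin{lemma}\label{lem-lbhit}
The gadget is feasible. Its optimum is $2$ if $(Mu)_j=1$, and at least $3$ otherwise.
\end{lemma}

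The whole instance therefore has optimum $2T$ or at least $3T$.
To pass to unit squares, scale the instance into a box of side less than $1$, and replace each quadrant by the unit square with the same corner.

\subsection{Set cover}
The gadget has the quadrant $U_i=\{x\ge i,\ y\le L+i\}$ for each $i$ with $u_i=1$.
It has the quadrant $V_z=\{x\le L+z,\ y\ge z\}$ for $z=0$, for $z=L$, and for each $z=z(j',i)$ with $M_{j'i}=1$.
For all $j',t\in\{1,\dots,N\}$ it has the points
\[
c_{j't}=(t,\ z(j',t)-\tfrac12)\qquad\text{and}\qquad d_{j't}=(L+z(j',t)+\tfrac12,\ L+t).
\]
For the current row $j$ it has three more points,
\[
f_1=(0,\ jN),\quad f_2=(L+(j-1)N+1,\ L+N+1),\quad f_3=(L+jN+\tfrac12,\ (j-1)N+\tfrac12).
\]

\begin{lemma}\label{lem-lbcover}
The points of the gadget with $y>(j-1)N$ and $x<L+jN+1$ can be covered by its quadrants.
The optimum is $2$ if $(Mu)_j=1$, and at least $3$ otherwise.
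\end{lemma}

For $g=0,\dots,T$, add the SE quadrant with vertex $(g\Lambda+L+jN+1,\ (g+1)\Lambda+(j-1)N)$.
Add also the point $((g+1)\Lambda-1,\ (g+1)\Lambda-1)$, which lies in this quadrant and in no other.
These $T+1$ quadrants are forced, and in each copy they leave exactly the points of Lemma~\ref{lem-lbcover} uncovered.
The whole instance therefore has optimum $3T+1$ or at least $4T+1$.

\subsection{Putting everything together}
Both instances have size $O(N^2)$.
Building one and running through all vectors and rows takes $O(N^2)$ updates and size queries.
With amortized time $O(n^{1/2-\eta})$ per operation, the total is $O(N^{3-2\eta})$.
Given constants $\rho$ and $C$, choose $T$ so that $2\rho T+C<3T$ for hitting set, or $\rho(3T+1)+C<4T+1$ for set cover.
An estimate between $\opt$ and $\rho\cdot\opt+C$ then reveals $(Mu)_j$.
For a randomized structure with bounded error, take the majority of $O(\log N)$ independent runs.

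\begin{theorem}\label{thm-lb}
Assume the OMv conjecture, and let $\eta>0$, $\rho\ge1$, and $C\ge0$ be constants.
No fully dynamic data structure with $O(n^{1/2-\eta})$ amortized update and query time maintains a number between $\opt$ and $\rho\cdot\opt+C$
\begin{itemize}\itemsep=0pt
\item for quadrant hitting set, unit-square hitting set, or unit-square set cover, if $\rho<3/2$;
\item for quadrant set cover, if $\rho<4/3$.
\end{itemize}
\end{theorem}

For quadrant set cover, Lemma~\ref{lem-lbcover} also rules out every factor below $3/2$ for a structure that can estimate the optimum inside a query rectangle, as Corollary~\ref{cor-small} does.
Closing the gap from above would therefore need a different kind of subroutine.

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{ACSXX} P.~K. Agarwal, H.-C. Chang, S.~Suri, A.~Xiao, and J.~Xue. Dynamic geometric set cover and hitting set. \emph{SoCG} 2020. arXiv:2003.00202.
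\bibitem{CH} T.~M. Chan and Q.~He. More dynamic data structures for geometric set cover with sublinear update time. \emph{SoCG} 2021. arXiv:2103.07857.
\bibitem{CHSX} T.~M. Chan, Q.~He, S.~Suri, and J.~Xue. Dynamic geometric set cover, revisited. \emph{SODA} 2022. arXiv:2111.01196.
\bibitem{CHY} T.~M. Chan, Q.~He, and Y.~Yu. On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$. \emph{ICALP} 2023. arXiv:2305.01892.
\bibitem{DI} J.~Dallant and J.~Iacono. Conditional lower bounds for dynamic geometric measure problems. \emph{ESA} 2022. arXiv:2112.10095.
\bibitem{EL} T.~Erlebach and E.~J. van Leeuwen. PTAS for weighted set cover on unit squares. \emph{APPROX} 2010.
\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. \emph{STOC} 2015.
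\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.
\bibitem{KLRSW} A.~Khan, A.~Lonkar, S.~Rahul, A.~Subramanian, and A.~Wiese. Online and dynamic algorithms for geometric set cover and hitting set. \emph{SoCG} 2023. arXiv:2303.09524.
\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.} 23, 1981.
\bibitem{WL} D.~E. Willard and G.~S. Lueker. Adding range restriction capability to dynamic data structures. \emph{J. ACM} 32, 1985.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem-plan}}
A plan that solves a set also solves every subset of it.
This follows by induction on the depth, by intersecting each removed prefix with the subset.

We can therefore test a plan $(s_1,\pi_1),\dots,(s_t,\pi_t)$ greedily.
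In step $i$, remove the longest $s_i$-prefix that $\pi_i$ solves, found by binary search with $O(\log n)$ recursive tests.
By induction on $i$, the points left by this procedure are a subset of those left by any other valid choice of prefixes.
So the test is correct.
All sets that occur are box sets, so a plan of depth at most $3$ and cost at most $m$ is tested in $\tO(hm)$ time.
A successful test yields a cover whose size is at most the cost, where no range is used for an empty set.
There are $2^{O(h)}$ sweeps and hence $2^{O(hm)}$ such plans.

Let $P_i$ be the longest prefix of $A$ in the main sweep with $\gamma_m(P_i)\le i$, so that $P_0=\emptyset$.
For each plan $\pi$ as above, of cost $c\le i$, extend $P_{i-c}$ by the longest following part that $\pi$ solves.
Then $P_i$ is the longest of these extensions.
Indeed, suppose that the last part in an optimal splitting of $P_i$ is solved by $\pi$.
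The earlier parts lie in $P_{i-c}$, so $P_i\setminus P_{i-c}$ is a subset of the last part and is solved by $\pi$.
We compute $P_0,\dots,P_K$ and stop at the first one that equals $A$. \qed

\subsection{Proof of Lemma~\ref{lem-cover}}
As the main sweep advances, the set of active ranges of $\OO$ changes only at vertical edges.
Call the places where it changes \emph{moments}.
The following three properties hold.
\begin{enumerate}\itemsep=0pt
\item[(i)] Each range is active on an interval.
\item[(ii)] There are at most $|\OO|$ moments.
\item[(iii)] At each moment, at most one range is active both before and after it.
\end{enumerate}
Cut the sweep at the second, fourth, sixth, \dots\ moments.
Each part has at most one moment in its interior, and so it has at most three active ranges.
By (i)--(iii), the numbers of active ranges of the parts sum to at most $|\OO|+\lfloor|\OO|/2\rfloor$.

It remains to solve each part at a cost equal to its number of active ranges.
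A part with no active range has no points.
In any other part, assume by symmetry that the active lower range does not change.
If there is such a range, it spans the part horizontally, and an upward sweep removes the points below its top edge at cost $1$.
Each remaining point is covered by the upper range active at its abscissa.
A rightward sweep removes these points at cost $1$ per active upper range. \qed

\subsection{Proof of Lemma~\ref{lem-hit}}
The claim is trivial if $|\OO|\le1$, so let $|\OO|\ge2$.
The \emph{SW staircase} consists of the points of $\OO$ with no other point of $\OO$ to their southwest.
The other three staircases are defined in the same way.
Two adjacent staircases share exactly one point, namely the leftmost, rightmost, highest, or lowest point of $\OO$.

If $p$ is on both the SW and NE staircases, then all other points are northwest or southeast of $p$.
If $q$ is on both the NW and SE staircases, then all other points are southwest or northeast of $q$.
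Such $p$ and $q$ cannot both exist.
By choosing between the two mirror images, we may assume that the SW and NE staircases are disjoint.

We assign the quadrants of $A$ to points of $\OO$ along two \emph{tracks}.
Let $t$ be the abscissa of the vertex of a quadrant.
\begin{itemize}\itemsep=0pt
\item Track 1 serves an SW quadrant by the lowest point left of $t$, an NW quadrant by the highest point left of $t$, and an NE quadrant by the highest point right of $t$.
\item Track 2 serves an SE quadrant by the lowest point right of $t$.
\end{itemize}
Since $\OO$ is a hitting set, the assigned point exists and hits the quadrant.

During the three stages of the main sweep, track 1 runs along the SW staircase from the lowest point to the leftmost, then along the NW staircase to the highest, and then along the NE staircase to the rightmost.
It takes up a new point $p$ of the NW staircase when the second stage passes $x(p)$.
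Track 2 starts at the lowest point and ends at the rightmost.
It moves along the SE staircase during the second stage, and it leaves a point $p$ at $x(p)$.
Call a point \emph{active} while some track is at it, and call the places where a track moves \emph{moments}.
We verify properties (i)--(iii) of the previous proof.

(i) Neither track returns to a point.
A point visited by both tracks is of one of three kinds.
It is the lowest point, where both start; or the rightmost point, where both end; or another point $p$ on the NW and SE staircases.
In the last case, track 1 takes up $p$ exactly when track 2 leaves it.

(ii) In the first and third stages, charge a moment to the point that is taken up.
In the second stage, charge it to the point at that abscissa.
The charged points of the three stages lie, respectively, in
\[
\mathrm{SW}\setminus\{\text{lowest}\},\qquad
(\mathrm{NW}\setminus\{\text{leftmost}\})\cup(\mathrm{SE}\setminus\{\text{rightmost}\}),\qquad
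\mathrm{NE}\setminus\{\text{highest}\}.
\]
These sets are disjoint, so no point is charged twice.

(iii) If only one track moves, the only point active on both sides of the moment is the point of the other track.
If both move, the active set changes from $\{p^-,p\}$ to $\{p,p^+\}$, where $p^-$ is left of $p$ and $p^+$ is right of $p$.

Cut at every second moment as before.
In a part that contains a moment, a point active only before the moment serves a prefix of the quadrants of one track.
A point active only after it serves a suffix of the quadrants of one track.
The order of each track and its reverse are sweeps, so each of these sets is removed at cost $1$.
All remaining quadrants are served by the one point that is active on both sides.
In a part without a moment, we remove the quadrants of the two tracks one after the other, or together if both tracks are at the same point.
So each part is solved at a cost equal to its number of active points, which is at most three. \qed

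\subsection{Proof of Lemma~\ref{lem-square}}
Plans and vertical partitions are closed under reflection, so it suffices to prove the bound with $r(\sigma)$.
Write $\mu(\sigma)=a(\sigma)+r(\sigma)$.

\paragraph{One plan of cost at most $\mu(\sigma)$.}
A square \emph{expires} in a strip if its right side lies in $\sigma$ and it is active in that strip immediately to the left of this side.
Cut each strip at the right sides of the squares that expire in it.
This divides the part of the band inside $\sigma$ into \emph{compartments}.
At a cut, at most one square of that strip is active on both sides.
So the numbers of active squares of the compartments sum to at most $a(\sigma)$ plus the number of cuts.

Fix a compartment.
Let $\lambda(t)$ be the ordinate of the top edge of the lower square active at $t$, or of the bottom line of the strip if there is none.
Let $\nu(t)$ be the ordinate of the bottom edge of the active upper square, or of the top line if there is none.
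No square expires inside the compartment, so $\lambda$ is nondecreasing and $\nu$ is nonincreasing.
Put $y_0=\max_t\min\{\lambda(t),\nu(t)\}$.
For $s\le t$ we have $\lambda(s)\le\lambda(t)$, and for $s\ge t$ we have $\nu(s)\le\nu(t)$.
Hence, for every $t$,
\[
\min\{\lambda(t),\nu(t)\}\le y_0\le\max\{\lambda(t),\nu(t)\}.
\]
Every point $(t,y)$ of $A$ in the compartment satisfies $y\le\lambda(t)$ or $y\ge\nu(t)$.
If $y<y_0$ and $y>\lambda(t)$, then both $\lambda(t)$ and $\nu(t)$ are below $y_0$, a contradiction.
So the points below $y_0$ are covered by the active lower squares.
Symmetrically, the points above $y_0$ are covered by the active upper squares.

The compartment is therefore solved by the following plan of depth at most $2$.
A vertical sweep removes all points on one side of $y_0$, and these are solved from left to right with one step per active square.
The points on the other side are then removed from left to right in the same manner.
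The cost is the number of active squares of the compartment.
We may choose which side comes second.
If the compartment ends where a square $Q$ expires, we choose it so that the last step removes the points assigned to $Q$.

Suppose that $Q$ expires in both of its strips.
Then two compartments end at its right side, and we solve them together.
In each of the two strips we perform all steps except the last.
Everything that remains in the two compartments lies in $Q$, and one step removes it.
This plan also has depth at most $2$, and it saves one unit of cost.

Now process the compartments, and these pairs of compartments, in the order of their right ends.
At its turn, each is a prefix of the remaining points in the rightward sweep of its one or two strips.
The result is a plan of depth at most $3$.
Its cost is at most $a(\sigma)$, plus the number of cuts, minus the number of squares that expire twice.
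The last two terms together count each expiring square once, so the cost is at most $a(\sigma)+r(\sigma)$.

\paragraph{Plans of cost at most $m$.}
Divide $\sigma$ into slabs from left to right, closing a slab as soon as its value of $\mu$ is at least $2w(w+1)$.
As a slab grows, $\mu$ starts at no more than $2w$ and rises by at most $3$ at each vertical side.
So every slab has $\mu\le m$ and, by the first part, is solved by a plan of cost at most its value of $\mu$.

Suppose that there are $t+1$ slabs.
By~\eqref{eq-excess}, their values of $\mu$ sum to at most $\mu(\sigma)+2wt$.
The sum is also at least $2w(w+1)t$.
Hence $2wt\le\mu(\sigma)/w$, and the total cost is at most $(1+1/w)\mu(\sigma)$. \qed

\subsection{Proof of Lemma~\ref{lem-owner}}
Let $u$ own the state $(v,I_1,\dots,I_h)$, and suppose that $v\ne u$.
Let $u'$ be the child of $u$ on the path to $v$.
Condition (a) holds for $u'$ as well, so condition (b) must fail for $u'$.
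Thus some nonempty $I_j$ has an end $\theta\in Z_u$.

Take the horizontal line just inside $I_j$ at $\theta$.
By (T), it meets a $j$-quadrant $Q$ of $\RR_v$.
Suppose that $Q$ extends to the east, the other case being symmetric.
Among the $j$-quadrants of $\RR_u$ that extend to the east and meet this line, let $Q^*$ be the one with the leftmost vertex.
On this line $Q^*$ contains $Q$, so $Q^*$ meets $X_v\times I_j$.
By (a), the range of $Q^*$ belongs to $\RR_v$.
Therefore $v$ lies on the path from $u$ to the leaf of that range.

This leaf is determined by $u$, the layer $j$, the value $\theta\in Z_u$, the side of $\theta$ on which the line lies, and the choice of east or west.
So there are $O(1)$ such leaves, and range queries find them.
Including $v=u$, this leaves $O(\log n)$ candidates for $v$.
By (b), each candidate admits only $O(\log^{2h}n)$ tuples of intervals.
For each tuple, $\tO(1)$ time suffices to test that it is trimmed, that it is admissible for $u$, and (if $v\ne u$) that it is not admissible for $u'$.
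These tests characterize ownership by $u$, since a state admissible for $u$ and for a node below $u'$ is also admissible for $u'$. \qed

\subsection{Proof of Lemma~\ref{lem-lbhit}}
The point $(0,2L)$ hits every $F_t$, and $(N+1,L)$ hits every $G_t$.
The quadrant $W$ contains exactly the points $p_{j'i}$ with $j'\le j$, and $W'$ contains exactly the points $q_{j'i}$ with $j'\ge j$.
Row $j$ is nonzero, so the gadget is feasible, and its optimum is at least $2$.

A hitting set of size $2$ must consist of some $p=p_{j_1i_1}$ with $j_1\le j$ and some $q=q_{j_2i_2}$ with $j_2\ge j$.
Put $z_1=z(j_1,i_1)$ and $z_2=z(j_2,i_2)$.
The pair hits $F_t$ if and only if $t<z_1$ or $z_2\le t$.
It hits $G_t$ if and only if $t<i_1$ or $i_2\le t-1+u_t$.

Taking $t=z_1$ in the first condition gives $z_2\le z_1$.
This forces $j_1=j_2=j$ and $i_2\ge i_1$.
Taking $t=i_1$ in the second condition then gives $u_{i_1}=1$, so $(Mu)_j=1$.
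Conversely, if $M_{ji}=u_i=1$, then $\{p_{ji},q_{ji}\}$ hits $W$ and $W'$ and satisfies both conditions for all $t$. \qed

\subsection{Proof of Lemma~\ref{lem-lbcover}}
The points to be covered are $f_1,f_2,f_3$, the points $c_{j't}$ with $j'\ge j$, and the points $d_{j't}$ with $j'\le j$.
The point $f_3$ lies in every $U_i$ and in no $V_z$.
The points $f_1$ and $f_2$ lie in no $U_i$.
Moreover, $f_1\in V_z$ if and only if $z\le jN$, and $f_2\in V_z$ if and only if $z>(j-1)N$.
Since $u\ne0$, some $U_i$ is present, and together with $V_0$ and $V_L$ it covers everything.

Every cover has size at least $2$.
A cover of size $2$ must consist of some $U_i$ with $u_i=1$ and some $V_{z(j,i')}$ with $M_{ji'}=1$.
Any such pair covers $f_1,f_2,f_3$ and the required points with $j'\ne j$.
It covers $c_{jt}$ if and only if $t\ge i$ or $t<i'$.
It covers $d_{jt}$ if and only if $t\le i$ or $t>i'$.
Taking $t=i'$ shows that $i=i'$ is necessary, and this equality is also sufficient.
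Hence a cover of size $2$ exists if and only if $(Mu)_j=1$. \qed

\end{document}
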